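\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\bm}{\mathbf m}
\newcommand{\dbar}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
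\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Anticanonically balanced metrics on singular Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a K\"ahler-Einstein metric, or more generally a K\"ahler-Ricci soliton, on a log Fano pair with arbitrary klt singularities is a limit of relative anticanonically balanced metrics. The potentials converge uniformly on the whole variety, and the metrics converge smoothly on the regular locus. If the automorphism group is discrete, the approximating metrics are balanced in the usual sense. The proof rests on a finite dimensional version of Ko\l odziej's estimate and on an interior regularity theory for the balancing equation. On K\"ahler-Einstein Fano manifolds, we deduce that the optimal rate of convergence at level $p$ is $p^{-2}$.
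\end{abstract}

\section{Introduction}

Canonical K\"ahler metrics are transcendental objects, and it is natural to ask whether they can be recovered from projective embeddings. For K\"ahler-Einstein metrics on Fano manifolds, Donaldson \cite{Don09} proposed to use \emph{anticanonically balanced metrics}, and this approximation is now well understood. However, the theory of K\"ahler-Einstein metrics does not stop at manifolds. Singular Fano varieties occur as Gromov-Hausdorff limits of smooth ones \cite{DS14}, and every K-polystable log Fano pair carries a K\"ahler-Einstein metric \cite{LXZ22}. This paper establishes the approximation in that generality.

Let $(X,\Delta)$ be a \emph{log Fano pair} of dimension $n$. This means that $X$ is a normal projective variety, $\Delta$ is an effective $\Q$-divisor, the pair is klt, and $L:=-(K_X+\Delta)$ is an ample $\Q$-line bundle. We fix $\ell\in\N$ such that $\ell L$ is very ample, we always take $p\in\ell\N$, and we set
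\[
X^\circ:=X_{\rm reg}\setminus\Supp\Delta,\qquad V_p:=H^0(X,pL),\qquad n_p:=\dim V_p .
\]
Metrics on $L$ are written additively, so that a metric $\phi$ has curvature $\omega_\phi=\frac{\sqrt{-1}}{2\pi}\partial\dbar\phi$ and $s\in V_p$ has pointwise norm $|s|^2e^{-p\phi}$. Since $L=-K_X$ over $X^\circ$, a bounded metric $\phi$ defines a measure $e^{-\phi}$, which is finite by the klt condition. We pass from metrics to Hermitian products on $V_p$ and back by the formulas
\begin{equation}\label{HilbFS}
\Hilb(\phi)(s):=\int_X|s|^2e^{-(p+1)\phi},\qquad
\FS(H):=\frac1p\log\sum_{j=1}^{n_p}|s_j|^2,
\end{equation}
where $\{s_j\}$ is $H$-orthonormal and $H(s)$ denotes the squared norm. The metric $\phi$ is \emph{anticanonically balanced} at level $p$ if $\FS(\Hilb(\phi))-\phi$ is constant. Following \cite{BW14,Ioo21}, let $\xi$ lie in the Lie algebra of a compact torus of $\Aut(X,\Delta)$ preserving $\phi$. Then $\phi$ is \emph{anticanonically balanced relative to $\xi$} if
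\begin{equation}\label{relbal}
\tau_{\xi/p}^*\FS(\Hilb(\phi))-\phi\quad\text{is constant},
\end{equation}
where $\tau_{t\xi}$ is the flow of $\xi$ in imaginary time, normalized in Section~\ref{solsec}. K\"ahler-Ricci solitons are also recalled there. Those with zero vector field are the K\"ahler-Einstein metrics.

\begin{theorem}\label{mainth}
Let $(X,\Delta)$ be a log Fano pair, and let $\phi_\infty$ be a K\"ahler-Ricci soliton with vector field $\xi_\infty$. Then for all $p\in\ell\N$ big enough, there is a metric $\phi_p$ which is anticanonically balanced at level $p$ relative to a vector field $\xi_p$, such that $\xi_p\to\xi_\infty$ and
\begin{equation}\label{mainfla}
\sup_X|\phi_p-\phi_\infty|\longrightarrow0,\qquad
\big|\omega_{\phi_p}-\omega_{\phi_\infty}\big|_{\cC^m(S)}\longrightarrow0
\end{equation}
for every $m\in\N$ and every compact set $S\subset X^\circ$.

If $\phi_\infty$ is K\"ahler-Einstein and $\Aut(X,\Delta)$ is discrete, then $\xi_p=0$. More generally, if $\phi_\infty$ is K\"ahler-Einstein, then $\xi_p=0$ for every large $p$ at which an anticanonically balanced metric exists at all.
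\end{theorem}

Suppose first that $X$ is smooth and $\Delta=0$. For discrete $\Aut(X)$, existence and weak convergence are due to Berman, Boucksom, Guedj and Zeriahi \cite{BBGZ13}. Smooth convergence was proved by Takahashi \cite{Tak21} and by Ioos \cite[Th.\,1.1]{Ioo20}, whose theorem gives the rate $O(p^{-1})$. For solitons, weak convergence was studied by Berman and Witt Nystr\"om \cite{BW14} and by Takahashi \cite{Tak15}, and Ioos \cite{Ioo21} obtained smooth convergence with the same rate.

The singular case was raised in \cite{BW14}, after Theorem~1.7. It is pointed out there that even existence might fail, because K-stable singular varieties need not be asymptotically Chow stable. Since then, existence at a given level has been related to the invariants $\delta_p$ of Fujita and Odaka by Rubinstein, Tian and Zhang \cite{RTZ20}, who also allow klt twisting currents on a manifold. We refer to \cite{Has21} for a Hilbert-Mumford criterion, and to the recent work of Darvas and Zhang \cite{DZ26} for delta invariants on klt pairs. We do not use these results. The main point of Theorem~\ref{mainth} is the convergence \eqref{mainfla}, which to our knowledge is new even for orbifolds and for cone singularities along a smooth divisor.

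The proofs of smooth convergence in \cite{Tak21,Ioo20,Ioo21} follow Donaldson \cite{Don01}. They correct an approximate solution of very high order, built from the Bergman kernel expansion on all of $X$. No such expansion holds near a singular point, so we work instead with a priori estimates for exact solutions.

In Section~\ref{unifsec}, we minimize the quantized Ding functional of \cite{BBGZ13,BW14} under a one-sided constraint. We show that the constraint is inactive by an iteration in the manner of Ko\l odziej \cite{Kol98}, in which capacities are replaced by numbers of eigenvalues. This gives existence and uniform convergence at once. In Section~\ref{smoothsec}, we show by a local argument that uniform convergence implies smooth convergence. The model is Savin's theorem on small perturbations of solutions of elliptic equations \cite{Sav07}. We borrow his sliding paraboloids, together with the compactness method of \cite{AL87,Caf89}. The difficulty is that the balancing equation is nonlocal, and resembles the Monge-Amp\`ere equation only at scales larger than $p^{-1/2}$.

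On manifolds, smooth convergence allows us to determine the exact rate. Write $\Box:=g^{i\bar j}\partial_i\partial_{\bar j}$, where $g_{i\bar j}:=\partial_i\partial_{\bar j}\phi_\infty$, and let $|R|^2$ be the squared norm of the curvature tensor $R_{i\bar jk\bar l}$ of $g_{i\bar j}$.

\begin{theorem}\label{rateth}
Let $X$ be a Fano manifold, let $\Delta=0$ and let $\phi_\infty$ be K\"ahler-Einstein. Then the metrics of Theorem~\ref{mainth} can be chosen so that, for every $m\in\N$,
\[
|\xi_p|+\big|\omega_{\phi_p}-\omega_{\phi_\infty}\big|_{\cC^m(X)}\leq C_m\,p^{-2}.
\]
If $\Aut(X)$ is discrete, then in every $\cC^m$-norm,
\begin{equation}\label{ratefla}
\omega_{\phi_p}=\omega_{\phi_\infty}-\frac1{24p^2}\,\frac{\sqrt{-1}}{2\pi}\partial\dbar\,(\Box+1)^{-1}|R|^2+O(p^{-3}).
\end{equation}
There are smooth cubic surfaces for which the term of order $p^{-2}$ is not zero.
\end{theorem}

This improves the rate of \cite[Th.\,1.1]{Ioo20} to the optimal one. Formula \eqref{ratefla} is what the formal construction of \cite{Don01} leads one to expect. In the singular case we obtain no rate, and we leave open whether the second convergence in \eqref{mainfla} always holds with rate $O(p^{-1})$.

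\section{General set-up}\label{setup}

Plurisubharmonic (psh) metrics on $L$ correspond to psh metrics on its pull-back to an equivariant log resolution. We use compactness and Hartogs' lemma there without further comment. The letters $C,c$ denote positive constants independent of $p$.

\subsection{K\"ahler-Ricci solitons}\label{solsec}

The group $\Aut(X,\Delta)$ acts canonically on $\ell L$, and $\phi\mapsto e^{-\phi}$ is equivariant. In particular, the functional
\[
\cL(\phi):=-\log\int_Xe^{-\phi}
\]
is invariant. Let $T\subset\Aut(X,\Delta)$ be a compact torus with Lie algebra $\ft$, and let $V_p=\bigoplus_\chi V_{p,\chi}$ be the weight decomposition. We list the weights with multiplicity as $\chi_1,\dots,\chi_{n_p}\in\ft^*$, and note that $|\chi_j|\leq Cp$. For $\eta\in\ft$, let $\tau_\eta\in T_\C$ be the element such that $\tau_\eta^*$ acts on $V_{p,\chi}$ by $e^{\la\chi,\eta\ra/2}$. If $H$ is $T$-invariant, with an orthonormal basis of weight vectors $s_j$, then
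\begin{equation}\label{flowFS}
\tau_\eta^*\FS(H)=\frac1p\log\sum_je^{\la\chi_j,\eta\ra}|s_j|^2=\FS\big(H\circ\tau_{-\eta}^*\big).
\end{equation}

A smooth invariant psh metric $\phi$ has a moment map $\bm_\phi:X\to\ft^*$, given by $\la\bm_\phi,\eta\ra=\frac d{dt}\big|_{t=0}\tau_{t\eta}^*\phi$. Set $\MA(\phi):=\omega_\phi^n/L^n$. The Duistermaat-Heckman measure $\nu:=(\bm_\phi)_*\MA(\phi)$ is absolutely continuous and independent of $\phi$. Given $\xi_\infty\in\ft$, put
\[
g:=\frac{e^{\la\cdot,\xi_\infty\ra}}{\int e^{\la\cdot,\xi_\infty\ra}d\nu},\qquad \MA_g(\phi):=g(\bm_\phi)\MA(\phi).
\]
By \cite[\S\,2]{BW14}, the operator $\MA_g$ extends to bounded invariant psh metrics. It has a primitive $E$, which is increasing, is continuous along decreasing sequences, and satisfies $E(\phi+c)=E(\phi)+c$.

\begin{defi}
A \emph{K\"ahler-Ricci soliton} with vector field $\xi_\infty$ is a continuous invariant psh metric $\phi_\infty$, smooth and strictly psh on $X^\circ$, such that $\MA_g(\phi_\infty)=e^{-\phi_\infty}$.
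\end{defi}

We fix a soliton $\phi_\infty$, write $\mu:=e^{-\phi_\infty}$ for its probability measure, and normalize $E(\phi_\infty)=0$. Let $G$ be the identity component of the centralizer of $\xi_\infty$ in $\Aut(X,\Delta)$, and let $K\subset G$ be the stabilizer of $\phi_\infty$. The next statement is proved in \cite[\S\S\,4,\,5]{BBEGZ19} for $\xi_\infty=0$, in \cite[\S\,3]{BW14} for $\Delta=0$, and in \cite{HL23} in general. These papers also show that the regularity in the definition is automatic for weak solutions.

\begin{theorem}\label{known}
Every bounded invariant psh metric $\psi$ satisfies $\cL(\psi)-E(\psi)\geq0$, and equality holds only if $\psi$ is a soliton up to an additive constant. The group $K$ is compact, $G=K_\C$, and $G$ acts transitively on the solitons with vector field $\xi_\infty$.
\end{theorem}

From now on, $T$ is a maximal torus of $K$. It contains the torus generated by $\xi_\infty$, which is central. Then
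\begin{equation}\label{Torbit}
\text{every $T$-invariant soliton is of the form $\tau_\eta^*\phi_\infty$ with $\eta\in\ft$.}
\end{equation}
Indeed, if $a^*\phi_\infty$ is $T$-invariant with $a\in G$, then $aTa^{-1}$ is a maximal torus of $K$. After multiplying $a$ by an element of $K$, we have $a\in N_G(T_\C)=N_K(T)\,T_\C$.

We also need two properties of $\mu$. First, by \cite[Prop.\,1.4]{BBEGZ19}, there is $\alpha\in\,]0,1[$ such that
\begin{equation}\label{alpha}
\int_Xe^{-\alpha(\psi-\phi_\infty)}d\mu\leq Ce^{-\alpha\sup(\psi-\phi_\infty)}\qquad\text{for all psh $\psi$.}
\end{equation}
Second, for a continuous metric $v$, set $G_p(v)(s):=\int_X|s|^2e^{-pv}d\mu$. On the resolution, the density of $\mu$ is locally bounded below by a monomial $c\prod|z_i|^{2a_i}$. The mean value inequality on small polydiscs thus gives the Bernstein-Markov property
\begin{equation}\label{BM}
\sup_X|s|^2e^{-pv}\leq e^{o(p)}\,G_p(v)(s),\qquad s\in V_p .
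\end{equation}

\subsection{Quantized energy}

Every psh metric on $L$ is a decreasing limit of Fubini-Study metrics, see \cite{CGZ13} and \cite[Th.\,7.1]{BE21}. By Dini's lemma, the convergence is uniform if the limit is continuous.

\begin{lem}\label{peak}
Let $\psi$ be a continuous psh metric and let $\delta>0$. There are a continuous metric $\phi_0$ with $|\phi_0-\psi|\leq\delta$ and $M\in\N$ with the following property. For each $p\in\ell\N\cup\{0\}$, there are non-zero $\sigma_1,\dots,\sigma_M\in V_p$ such that
\[
M^{-1}\leq\max_i|\sigma_i|^2e^{-p\phi_0}\leq1\quad\text{on }X.
\]
In particular, $\FS(G_p(\psi))\to\psi$ uniformly.
\end{lem}

\begin{proof}
Approximate $\psi$ by a Fubini-Study metric, and expand a large power of its sum of squares. As the number of monomials grows polynomially, we find $\phi_0$ of the form $\frac1q\log\max_i|t_i|^2$, with $q\in\ell\N$ and $t_i\in V_q$. Write $p=aq+b$ with $0\leq b<q$. We take the products of the $t_i^a$ with a fixed, suitably scaled, basis of $V_b$. The last claim follows from \eqref{BM} and the formula $e^{p\FS(H)}=\sup_s|s|^2/H(s)$.
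\end{proof}

Following \cite{Tak15,Ioo21}, we choose the vector field at level $p$ by minimizing the strictly convex function $Z_p(\eta):=\sum_je^{\la\chi_j,\eta\ra/p}$ on $\ft$. The minimizer $\xi_p$ exists for large $p$ by the next proposition. We set $Z_p:=Z_p(\xi_p)$ and $\varpi_\chi:=Z_p^{-1}e^{\la\chi,\xi_p\ra/p}$, so that
\begin{equation}\label{weights}
\sum_j\varpi_{\chi_j}=1,\qquad\sum_j\varpi_{\chi_j}\chi_j=0 .
\end{equation}
Write $G_p:=G_p(\phi_\infty)$. For a $T$-invariant Hermitian product $H$, the \emph{quantized energy} is
\[
E_p(H):=-\frac1p\sum_\chi\varpi_\chi\log\det\big(G_p^{-1}H|_{V_{p,\chi}}\big).
\]
It is decreasing in $H$. By \eqref{weights}, it is invariant under $H\mapsto H\circ\tau_\eta^*$. Results of the following kind go back to \cite[\S\,4]{BW14}.

\begin{prop}\label{energy}
For large $p$ the minimizer $\xi_p$ exists, and
\[
\xi_p\to\xi_\infty,\qquad Z_p/n_p\to\int e^{\la\cdot,\xi_\infty\ra}d\nu .
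\]
In particular $C^{-1}\leq n_p\varpi_{\chi_j}\leq C$. Moreover, $E_p(G_p(v))\to E(v)$ for every continuous $T$-invariant psh metric $v$.
\end{prop}

\begin{proof}
Let $v$ be smooth, invariant and psh, and let $\{s_j\}$ be a $G_p(v)$-orthonormal basis of weight vectors. By \eqref{BM} and \cite[Th.\,B]{BBW11}, applied on the resolution, the Bergman measures $n_p^{-1}\sum|s_j|^2e^{-pv}\mu$ converge weakly to $\MA(v)$.

For $x\in X$, let $\nu_{p,x}$ be the probability measure on $\ft^*$ proportional to $\sum|s_j(x)|^2\delta_{\chi_j/p}$. By \eqref{flowFS} and Lemma~\ref{peak}, we have uniformly in $x$
\[
\frac1p\log\int e^{p\la\cdot,\eta\ra}d\nu_{p,x}\longrightarrow(\tau_\eta^*v-v)(x)=\la\bm_v(x),\eta\ra+O(|\eta|^2).
\]
By the exponential Chebyshev inequality, $\nu_{p,x}$ concentrates at $\bm_v(x)$, uniformly in $x$. Hence for every continuous function $f$ on $\ft^*$,
\begin{equation}\label{gBergman}
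\frac1{n_p}\sum_jf(\chi_j/p)|s_j|^2e^{-pv}\mu\longrightarrow f(\bm_v)\MA(v)\quad\text{weakly}.
\end{equation}

Taking total masses, the convex functions $Z_p(\eta)/n_p$ converge to the strictly convex function $Z(\eta):=\int e^{\la\cdot,\eta\ra}d\nu$. The function $t\mapsto E(\tau_{t\eta}^*v)$ is affine with slope $\la d\log Z(\xi_\infty),\eta\ra$. As $\cL$ is invariant and $\cL-E$ is bounded below, this slope is zero. So $\xi_\infty$ minimizes $Z$, and the first claims follow.

Let $v_t$ be the affine segment between two smooth invariant psh metrics. Then $\frac d{dt}E_p(G_p(v_t))$ is the integral of $v_1-v_0$ against the probability measure $\sum\varpi_{\chi_j}|s_j|^2e^{-pv_t}\mu$. By \eqref{gBergman} and dominated convergence,
\[
E_p(G_p(v_1))-E_p(G_p(v_0))\longrightarrow E(v_1)-E(v_0).
\]
Both $E$ and $E_p\circ G_p$ are $1$-Lipschitz for the uniform norm. Averaging Fubini-Study approximations over $T$, we extend this to continuous metrics, and then we take $v_0=\phi_\infty$.
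\end{proof}

\section{Existence and uniform convergence}\label{unifsec}

\subsection{A uniform estimate}

The following estimate uses only one of the two inequalities contained in the balancing equation.

\begin{prop}\label{Kolo}
Let $H_p$ be Hermitian products on $V_p$, defined along a sequence $p\to+\infty$. Assume that $\phi_p:=\FS(H_p)$ converges in $L^1(\mu)$ to a continuous psh metric $\psi$, and that
\begin{equation}\label{sub}
H_p(s)\leq C_0\,n_p\int_X|s|^2e^{-p\phi_p}d\mu\qquad\text{for all }s\in V_p .
\end{equation}
Then $\phi_p\to\psi$ uniformly, and $H_p(s)\leq e^{o(p)}\sup_X|s|^2e^{-p\psi}$.
\end{prop}

\begin{proof}
Fix $\delta>0$, and take $\phi_0$ and $M$ from Lemma~\ref{peak}. Choose a basis $\{s_j\}$ which is orthonormal for $G_p(\phi_0)$ and orthogonal for $H_p$, and write $H_p(s_j)=e^{p\lambda_j}$. Set
\[
\mu_t:=\mu(\phi_p<\phi_0-t),\qquad N(t):=\#\{j\,|\,\lambda_j\geq t\},\qquad b:=\tfrac1p\log(2C_0n_p).
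\]
We compare these two distribution functions in both directions.

If $\lambda_j\geq t+b$, then \eqref{sub} gives $1\leq C_0n_p\int|s_j|^2e^{-p\lambda_j-p\phi_p}d\mu$. The set $\{\phi_p\geq\phi_0-t\}$ contributes at most $1/2$ to the right hand side. Summing over these $j$, and using $\sum_j|s_j|^2e^{-p\lambda_j-p\phi_p}=1$, we get
\begin{equation}\label{count}
N(t+b)\leq2C_0\,n_p\,\mu_t .
\end{equation}

Next, suppose that $q\in\ell\N$ satisfies $0<q\leq p$ and $n_q>N(t+b)$. Let $\sigma_1,\dots,\sigma_M\in V_{p-q}$ be given by Lemma~\ref{peak}. For dimension reasons, there are non-zero $t_i\in V_q$ such that $\sigma_it_i$ lies in the span of the $s_j$ with $\lambda_j<t+b$. Normalize them by $\sup|t_i|^2e^{-q\phi_0}=1$. Then $G_p(\phi_0)(\sigma_it_i)\leq1$, so that $H_p(\sigma_it_i)\leq e^{p(t+b)}$, and therefore
\[
|\sigma_it_i|^2\leq e^{p(t+b)}e^{p\phi_p}\quad\text{on }X .
\]
Let $a>0$. At a point where $\phi_p<\phi_0-t-b-a$, it follows that $|t_i|^2e^{-q\phi_0}\leq Me^{-pa}$ for some $i$. Applying \eqref{alpha} to the psh metrics $\frac1q\log|t_i|^2$, we get
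\begin{equation}\label{decay}
\mu_{t+b+a}\leq Ce^{-\alpha pa/q}.
\end{equation}

We now iterate. Let $i_0$ be a large integer, and suppose that $\mu_t\leq2^{-ni}$ with $i\geq i_0$. If $2C_0n_p2^{-ni}<1$, then $N(t+b)=0$ by \eqref{count}, and we stop. Otherwise $2^i\leq Cp$. Since $n_q$ is comparable to $q^n$, inequality \eqref{count} allows us to choose $q\leq Cp2^{-i}\leq p$. Then \eqref{decay} gives
\[
\mu_{t+b+a_i}\leq2^{-n(i+1)},\qquad a_i:=C'i2^{-i},
\]
where $C'$ does not depend on $p$, $i$ or $i_0$.

Choose $i_0$ such that $\sum_{i\geq i_0}a_i<\delta/2$. Since $\mu_{2\delta}\leq\mu(\phi_p<\psi-\delta)\to0$, we can start at $t=2\delta$ and $i=i_0$ when $p$ is large. The process stops after $O(\log p)$ steps, and $b=O(p^{-1}\log p)$. Hence all $\lambda_j\leq3\delta$ for large $p$, that is, $H_p\leq e^{3p\delta}G_p(\phi_0)$.

This gives the bound on $H_p$. Testing on the sections of Lemma~\ref{peak}, it also gives $\phi_p\geq\phi_0-3\delta-p^{-1}\log M$. The upper bound $\phi_p\leq\psi+o(1)$ is Hartogs' lemma.
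\end{proof}

\subsection{Construction of the balanced metrics}

\begin{prop}\label{exist}
For all large $p$, there is a $T$-invariant product $H_p$ such that $\phi_p:=\FS(H_p)$ satisfies $\cL(\phi_p)=0$ and
\begin{equation}\label{baleq}
\FS(\Hilb(\phi_p))=\tau_{-\xi_p/p}^*\phi_p+\frac1p\log Z_p ,
\end{equation}
and such that $\phi_p\to\phi_\infty$ uniformly on $X$.
\end{prop}

\begin{proof}
On the set $\cC_p$ of $T$-invariant products with $H\leq e^pG_p$, consider
\[
\Psi_p(H):=\cL(\FS(H))+\tfrac12\cL(\FS(H))^2-E_p(H).
\]
The quadratic term serves to fix the scale. By Lemma~\ref{peak}, we have $\Psi_p(G_p)\to0$.

\emph{Existence of a minimizer.} Let $H\in\cC_p$ and $\phi=\FS(H)$. For large $p$, we have $\phi\geq\FS(G_p)-1\geq\phi_\infty-2$. Put $A:=\sup(\phi-\phi_\infty)$. Integrating $|s|^2\leq H(s)e^{p\phi}$ gives $H\geq e^{-pA}G_p$, so that $E_p(H)\leq A$. The lower bound on $\phi$ and \eqref{alpha} give $\cL(\phi)\geq\alpha A-C$. It follows that $A$ and $\cL(\phi)$ are bounded on $\{\Psi_p\leq1\}$, uniformly in $p$, and that this set is compact. Let $H_p$ minimize $\Psi_p$ on $\cC_p$. Then $\phi_p:=\FS(H_p)$ is uniformly bounded, and $\limsup\Psi_p(H_p)\leq0$.

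\emph{The weak limit.} Any subsequence has a further subsequence along which $\phi_p$ converges, in $L^1(\mu)$ and almost everywhere, to a bounded invariant psh metric $\psi$. Then $\cL(\phi_p)\to\cL(\psi)$. Let $v>\psi$ be continuous, invariant and psh. Hartogs' lemma gives $\phi_p\leq v$ for large $p$, hence $H_p\geq G_p(v)$. So $\limsup E_p(H_p)\leq E(v)$ by Proposition~\ref{energy}. Letting $v$ decrease to $\psi$, we obtain
\[
\cL(\psi)-E(\psi)+\tfrac12\cL(\psi)^2\leq0 .
\]
By Theorem~\ref{known} and \eqref{Torbit}, we have $\psi=\tau_\eta^*\phi_\infty$ for some $\eta\in\ft$.

\emph{The constraint is inactive.} Let $s\in V_{p,\chi}$ be a unit vector for $H_p$. We stay in $\cC_p$ if we multiply its squared norm by $e^{-pt}$ with $t\geq0$, without changing $H_p$ on its orthogonal. Differentiating $\Psi_p$ at $t=0$ gives
\begin{equation}\label{EL}
\big(1+\cL(\phi_p)\big)\,e^{\cL(\phi_p)}\Hilb(\phi_p)(s)\geq\varpi_\chi H_p(s).
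\end{equation}
The weight spaces are orthogonal for both products, $\phi_p$ is bounded, and $n_p\varpi_\chi\geq c$. Hence \eqref{sub} holds, and Proposition~\ref{Kolo} applies.

Replace $H_p$ by $H_p\circ\tau_\eta^*$, which does not change the value of $\Psi_p$. Now $\phi_p\to\phi_\infty$ uniformly, and $H_p\leq e^{o(p)}G_p$ by Proposition~\ref{Kolo} and \eqref{BM}. So $H_p$ is a minimizer lying in the interior of $\cC_p$, and equality holds in \eqref{EL}. Summing over an orthonormal basis gives $1+\cL(\phi_p)=1$. Thus $\Hilb(\phi_p)=\varpi_\chi H_p$ on $V_{p,\chi}$, which yields \eqref{baleq} by \eqref{flowFS}.

Finally, let $d_p\in[0,+\infty]$ be the infimum of $\sup|\FS(H)-\phi_\infty|$ over all invariant $H$ for which $\FS(H)$ satisfies $\cL=0$ and \eqref{baleq}. We have shown that every subsequence of $d_p$ has a further subsequence tending to $0$. Hence $d_p\to0$.
\end{proof}

\section{Smooth convergence}\label{smoothsec}

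\subsection{Local estimates for Bergman kernels}

Let $Y$ be an $n$-dimensional complex manifold which admits a complete K\"ahler metric. Let $F\to Y$ be a holomorphic line bundle with a continuous psh metric, and let $\cH$ be the Hilbert space of $L^2$ holomorphic $F$-valued $n$-forms. We work in a chart where $F$ is trivialized and its metric has weight $\kappa u$, with $\kappa>0$. There, the norm of $s\in\cH$ has density $|s|^2e^{-\kappa u}$ for the Lebesgue measure, and we set
\[
\Phi(x):=\log\Big(\frac{\pi^n}{\kappa^n}\sup_{s\in\cH\setminus\{0\}}\frac{|s(x)|^2e^{-\kappa u(x)}}{\|s\|^2}\Big).
\]
A change of trivialization adds a pluriharmonic function to $u$ and does not change $\Phi$. Let $e_x\in\cH$ be the element of least norm with $e_x(x)=1$. The \emph{Berezin measure} $\gamma_x$ is the probability measure on $Y$ with density $|e_x|^2e^{-\kappa u}/\|e_x\|^2$.

We use the H\"ormander-Demailly estimate \cite[Th.\,5.1]{Dem82} in the following form. Let $\psi$ be a psh metric on $F$, and let $\beta$ be a $\dbar$-closed $F$-valued $(n,1)$-form with compact support in the chart. If $(\psi_{i\bar j})\geq c\kappa$ near this support, then $\dbar v=\beta$ has a solution on $Y$ with
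\[
\int|v|^2e^{-\psi}\leq\frac C\kappa\int|\beta|^2e^{-\psi}.
\]

In the next three statements, the ball $B(x,r)$ lies in the chart, and $\kappa r^2$ is larger than a dimensional constant.

\begin{lem}\label{ext}
Let $Q$ be a $\cC^2$ function on $B(x,r)$ with $(Q_{i\bar j})\geq\frac12$ and $|u-Q|\leq\eps r^2$, where $0\leq\eps\leq\frac1{20}$. For every holomorphic function $f$ on $B(x,r)$, there is $s\in\cH$ with $s(x)=f(x)$ and
\[
\|s\|\leq\|f\|_{B(x,r/2)}+Ce^{2\eps\kappa r^2}\|f\|_{B(x,r/2)\setminus B(x,r/4)},
\]
where all norms are taken with the weight $\kappa u$.
\end{lem}

\begin{proof}
On $B(x,r)$, set $\tilde u:=\max(u-2\eps r^2,\,Q-4\eps|z-x|^2)$. It equals the first term near the boundary, so it extends to a psh metric on $F$. It equals the second term on $B(x,r/2)$, and $-2\eps r^2\leq\tilde u-u\leq\eps r^2$.

Let $0\leq\vartheta\leq1$ be a cut-off function at scale $r$, supported in $B(x,r/2)$ and equal to $1$ on $B(x,r/4)$. The metric $\psi:=\kappa\tilde u+n\vartheta\log(|z-x|^2/r^2)$ is psh, and $(\psi_{i\bar j})\geq\kappa/4$ on $B(x,r/2)$. Solve $\dbar v=f\dbar\vartheta$ with the weight $\psi$. The pole forces $v(x)=0$, and $s:=\vartheta f-v$ satisfies the estimate.
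\end{proof}

The next lemma is a version of an estimate of Delin \cite{Del98}, which we prove by the argument of \cite{BC00}.

\begin{lem}\label{agmon}
Assume that $u$ is $\cC^2$ and that $|D^2(u-|z|^2)|\leq\frac1{10}$ on $B(x,r)$. Then
\[
\int_Y\exp\big(c\sqrt\kappa\,\min(|z-x|,r/2)\big)\,d\gamma_x\leq C,
\]
where the minimum is understood to be $r/2$ outside the ball.
\end{lem}

\begin{proof}
We may assume that $u(x)=0$ and $du(x)=0$. Let $\vartheta$ be a radial bump function of integral $1$ at scale $\kappa^{-1/2}$ around $x$. By the mean value property, the reproducing kernel $K_x$ at $x$ is the orthogonal projection of $a:=\vartheta e^{\kappa u}$ on $\cH$. Put $v:=a-K_x$.

Choose a smooth function $\varrho\geq c\sqrt\kappa\min(|z-x|,r/2)$ on $Y$, constant outside $B(x,3r/4)$, with $\varrho(x)\leq1$, $|d\varrho|^2\leq Cc^2\kappa$ and $|D^2\varrho|\leq Cc\kappa$. The form $ve^\varrho$ is orthogonal to $\cH$ for the weight $\kappa u+\varrho$, so it is the minimal solution of its $\dbar$-equation. For small $c$ this weight is psh, and we get
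\[
\int|v|^2e^{\varrho-\kappa u}\leq\frac C\kappa\int\big(|\dbar a|^2+|v|^2|d\varrho|^2\big)e^{\varrho-\kappa u}.
\]
For small $c$ the last term is absorbed, so that $\int|K_x|^2e^{\varrho-\kappa u}\leq C\kappa^n$. On the other hand, Lemma~\ref{ext} with $f=1$ and $Q=u$ gives $\|K_x\|^2=K_x(x)\geq c\kappa^n$. Since $e_x=K_x/K_x(x)$, the result follows.
\end{proof}

\begin{cor}\label{local}
If two such spaces $\cH$ have the same weight on a ball as in Lemma~\ref{agmon}, then their functions $\Phi$ differ at $x$ by $O(e^{-c\sqrt\kappa\,r})$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{ext}, with $Q=u$ and $\eps=0$, to the element $e_x$ of either space, and use Lemma~\ref{agmon}.
\end{proof}

We also recall the Bergman kernel expansion, in the uniform version of \cite[Th.\,1.3]{DLM06} stated in \cite[\S\,2.2]{Ioo20}. Suppose that $Y$ is compact and that $F$ is the $k$-th power of a line bundle with a smooth positive metric of weight $u$. Then for $\kappa=k$ and every $J$,
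\begin{equation}\label{expansion}
\Phi=\log\det(u_{i\bar j})+\sum_{j=1}^Jk^{-j}a_j(u)+O(k^{-J-1})
\end{equation}
in every $\cC^m$-norm. The $a_j(u)$ are universal polynomials in the inverse and in the derivatives of $(u_{i\bar j})$. The expansion is uniform over sets of metrics which are bounded in $\cC^\infty$ and uniformly positive.

\subsection{Improvement of flatness}

The \emph{Levi form} of a real quadratic polynomial $Q$ is the Hermitian form with matrix $A=(Q_{i\bar j})$.

\begin{prop}\label{flat}
There are $\theta,\delta\in\,]0,1[$ and $C>0$, depending only on $n$, with the following property. Let $Q$ be a quadratic polynomial with Levi form $\frac12\leq A\leq2$, and let $(\kappa r^2)^{-3}\leq\eps\leq\delta$. Assume that
\[
|u-Q|\leq\eps r^2\ \text{ on }B(x,r),\qquad|\Phi-\log\det A|\leq\delta\eps\ \text{ on }B(x,r/2).
\]
Then there is a quadratic polynomial $Q'$, whose Levi form has the same determinant, such that
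\[
|Q'-Q|\leq C\eps r^2\ \text{ on }B(x,r),\qquad|u-Q'|\leq\theta^{1/2}\eps\,(\theta r)^2\ \text{ on }B(x,\theta r).
\]
\end{prop}

\begin{proof}
We argue by compactness, along a sequence of data with $\delta\to0$. We dilate, make a linear change of coordinates of bounded distortion, and change the trivialization. After multiplying $\eps$ by a constant, we may then assume that on the unit ball $B_1$,
\[
u=|z|^2+\eps w,\qquad|w|\leq1,\qquad\Phi=o(\eps).
\]
Here $\eps\to0$, $\kappa\to+\infty$, and $e^{-c\kappa}=o(\eps)$ for every $c>0$. We omit the index of the sequence.

We claim that a subsequence of $w$ converges locally uniformly on $B_{1/4}$ to a harmonic function $\bar w$. This suffices. Indeed, let $h$ be the second order Taylor polynomial of $\bar w$ at $0$. Then $|\bar w-h|\leq C\theta^3$ on $B_\theta$, and the Levi form of $|z|^2+\eps h$ has determinant $1+O(\eps^2)$. We correct it by a term $O(\eps^2)|z|^2$, and we choose $\theta$ such that $C\theta^3$ is small compared with $\theta^{5/2}$. The conclusion then holds far enough along the subsequence, so no sequence of counterexamples exists.

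\emph{Step 1: two inequalities.} Let $\Gamma_\kappa$ be the Gaussian probability measure with density $(\kappa/\pi)^ne^{-\kappa|y|^2}$, and let $\tilde\Gamma_\kappa$ be its normalized restriction to $B_{1/4}$. Let $|x|\leq\frac12$. For $f$ holomorphic, Jensen's inequality and the subharmonicity of $\log|f|^2$ give
\[
\int|f(y)|^2e^{-\kappa\eps w(x+y)}d\tilde\Gamma_\kappa(y)\geq|f(0)|^2e^{-\kappa\eps(\tilde\Gamma_\kappa*w)(x)}.
\]
Since $|z|^2-|z-x|^2$ is pluriharmonic, it follows that $\Phi(x)\leq\kappa\eps(\tilde\Gamma_\kappa*w-w)(x)+O(e^{-c\kappa})$. Hence
\begin{equation}\label{S}
w(x)\leq(\tilde\Gamma_\kappa*w)(x)+o(\kappa^{-1}).
\end{equation}

Next fix $0<\rho\leq\frac14$, and let $\zeta$ range in a bounded set of real linear forms. Let $f$ be the exponential of a complex affine function, chosen so that
\[
(|f|^2e^{-\kappa u})(x+y)=\exp\big(-\kappa|y|^2-\kappa\eps[w(x+y)-w(x)-\zeta(y)]\big).
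\]
We apply Lemma~\ref{ext} to $f$ on $B(x,2\rho)$. The error term is $O(e^{-c\kappa})$, because $\eps\to0$. Since $\Phi(x)=o(\eps)$, we get
\begin{equation}\label{T}
\int_{|y|<\rho}e^{-\kappa\eps[w(x+y)-w(x)-\zeta(y)]}\,d\Gamma_\kappa(y)\geq1-o(\eps).
\end{equation}

\emph{Step 2: convergence from above.} Set $W:=\max(w,16|z|^2-3)$ on $B_{1/2}$, and $W:=16|z|^2-3$ elsewhere. Then $W\geq w$ on $B_1$, and $W=w$ on $B_{1/4}$. By \eqref{S}, we have $W\leq\Gamma_\kappa*W+o(\kappa^{-1})$ on all of $\C^n$.

Pass to a subsequence such that $W$ has a weak limit $\bar w$. Iterating the last inequality $\lfloor t\kappa\rfloor$ times, for fixed $t>0$, we find that
\[
W\leq\Gamma_{1/t}*\bar w+o(1)\quad\text{locally uniformly}.
\]
So $\bar w$ is subharmonic, and we take its upper semicontinuous representative. Let $t\to0$. We obtain $\limsup W(x')\leq\bar w(x_0)$ whenever $x'\to x_0$ along the sequence. Together with weak convergence, this shows that $w\to\bar w$ in $L^1(B_{1/4})$.

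\emph{Step 3: convergence from below.} Fix $x_0\in B_{1/4}$. Let $m$ be the smallest limit of $w(x')$ as $x'\to x_0$ along subsequences, and pass to a subsequence which realizes it. We show that $\bar w(x_0)\leq m$.

Fix $a>0$. For every small $\rho$, we eventually have $w\geq m-a$ on $\overline B(x_0,4\rho)$. Fix such a $\rho$, and set $\Lambda:=a/\rho^2$ and $h:=\kappa^{-1/2}$. For $v\in B(x_0,\rho/2)$, let $x_v$ be a minimum point of $w+\Lambda|z-v|^2$ on $\overline B(x_0,4\rho)$, and let $m_v$ be the minimum. Testing at $x'$ gives $m_v\leq m+a/2$, and hence $x_v\in B(x_0,2\rho)$. Put
\[
g_v:=w+\Lambda|z-v|^2-m_v\geq0 .
\]
For a suitable bounded $\zeta$, we have $w(x_v+y)-w(x_v)-\zeta(y)=g_v(x_v+y)-\Lambda|y|^2$. Since $\int e^{\kappa\eps\Lambda|y|^2}d\Gamma_\kappa=(1-\eps\Lambda)^{-n}$, inequality \eqref{T} gives
\[
\int_{|y|<\rho}\big(1-e^{-\kappa\eps g_v(x_v+y)}\big)d\Gamma_\kappa(y)\leq(n+1)\Lambda\eps .
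\]
The density of $\Gamma_\kappa$ is at least $ch^{-2n}$ on $B_{2h}$. So there is $C_1$, depending only on $n$, such that eventually
\begin{equation}\label{good}
\big|\{g_v>C_1\Lambda h^2\}\cap B(x_v,2h)\big|\leq\tfrac14|B_{h/2}| .
\end{equation}

Suppose that $|x_v-x_{v'}|<h$. By \eqref{good}, the affine function $g_v-g_{v'}$ is bounded in absolute value by $C_1\Lambda h^2$ on half of $B(x_v,h)$. Its gradient is $2\Lambda(v'-v)$, so $|v-v'|\leq C_2h$. A maximal $h$-separated family of points $x_v$ therefore has at least $c(\rho/h)^{2n}$ elements.

The balls $B(x_v,h/2)$ of this family are disjoint. By \eqref{good}, we have $w\leq m+a$ on three quarters of each of them. Using $L^1$ convergence, we conclude that $\bar w\leq m+2a$ on a fraction at least $c$ of $B(x_0,4\rho)$, where $c\in\,]0,1[$ depends only on $n$. The mean value inequality gives
\[
\bar w(x_0)\leq c\,(m+2a)+(1-c)\max\Big(m+2a,\sup_{B(x_0,4\rho)}\bar w\Big).
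\]
Letting $\rho\to0$ and then $a\to0$, we get $\bar w(x_0)\leq m$. With Step 2, this shows that $\bar w$ is continuous on $B_{1/4}$, and that $w\to\bar w$ locally uniformly there.

\emph{Step 4: the limit is harmonic.} Let $q$ be a quadratic polynomial with homogeneous quadratic part $q_2$, such that $\bar w-q$ has a strict local minimum at $x_0\in B_{1/4}$. Then $w-q$ attains its minimum over a fixed small ball at points $x\to x_0$. Inequality \eqref{T} with $\zeta=dq(x)$ gives
\[
1-o(\eps)\leq\int e^{-\kappa\eps q_2}d\Gamma_\kappa=1-\frac\eps4\operatorname{tr}D^2q+O(\eps^2).
\]
Hence $\operatorname{tr}D^2q\leq0$. So $\bar w$ is superharmonic as well as subharmonic, which proves the claim.
\end{proof}

We now return to the metrics $\phi_p$ of Proposition~\ref{exist}. We take $Y=X^\circ$ and $F=-kK_{X^\circ}$, with the metric $k\phi_p$ and $\kappa=k:=p+1$. As a Zariski open subset of a projective manifold, $X^\circ$ has a complete K\"ahler metric \cite{Dem82}. An $L^2$ holomorphic section of $K_Y+F=pL$ extends across $\Supp\Delta\cap X_{\rm reg}$ because $\Delta$ is effective, and then to $X$ by normality. Thus $\cH$ is $V_p$ with the product $\Hilb(\phi_p)$.

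Fix a chart of $X^\circ$, and let $u_p$ and $u_\infty$ be the weights of $\phi_p$ and $\phi_\infty$ in the induced trivialization. Equation \eqref{baleq} and the soliton equation read
\begin{align}
\Phi_p&=c_p-u_p+p\,(\tau_{-\xi_p/p}^*\phi_p-\phi_p),\label{loceq}\\
\log\det(u_{\infty,i\bar j})&=c_\infty-u_\infty-\la\bm_{\phi_\infty},\xi_\infty\ra.\label{limeq}
\end{align}
Here $c_p:=\log(\pi^nk^{-n}Z_p)$ tends to $c_\infty$, by Proposition~\ref{energy} and the asymptotics $n_p\sim p^nL^n/n!$.

\begin{prop}\label{C2}
Locally on $X^\circ$, the weights $u_p$ are bounded in $\cC^{2,1/5}$, and $|D^mu_p|\leq C_mp^{m/2}$ for all $m\geq2$.
\end{prop}

\begin{proof}
All estimates below are uniform for $x$ in a compact subset of the chart. We normalize the Levi form of $u_\infty$ at $x$ to be the identity.

We first control the right hand side of \eqref{loceq}. Let $Q$ be a weight with bounded $\cC^2$-norm, such that $|u_p-Q|\leq r^2$ on $B(x,r)$ for some $r\geq p^{-1/2}$. Let $y\in B(x,r/2)$. By \eqref{flowFS}, the function $t\mapsto\tau_{-t\xi_p}^*\phi_p(y)$ is convex. Its difference quotient on $[0,1/p]$ thus lies between those on $[-cr,0]$ and on $[0,cr]$. For small $c$, both are equal to $-\la\bm_Q(y),\xi_p\ra+O(r)$, where $\bm_Q$ is computed from the weight $Q$. Therefore
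\begin{equation}\label{osc}
\Phi_p=c_p-Q(x)-\la\bm_Q(x),\xi_p\ra+O(r)\quad\text{on }B(x,r/2).
\end{equation}

Choose $\eps_0$ small, then $r_0$ small compared with $\delta\eps_0$, and then $p$ large. By \eqref{osc} for $Q=u_\infty$ and by \eqref{limeq}, we have $\Phi_p(x)=O(r_0)$. Let $Q_0$ be the second order Taylor polynomial of $u_\infty$ at $x$, with its Levi form rescaled to have determinant $e^{\Phi_p(x)}$. Then $|u_p-Q_0|\leq Cr_0^3\leq\eps_0r_0^2$ on $B(x,r_0)$.

We apply Proposition~\ref{flat} repeatedly, with $r_i:=\theta^ir_0$ and $\eps_i:=\theta^{i/2}\eps_0$, as long as $r_i\geq r_*:=p^{-9/20}$. Its hypotheses persist for three reasons. The coefficients of the successive polynomials change in total by at most $C\sum\eps_i$, which is small. By \eqref{osc}, we have $|\Phi_p-\Phi_p(x)|\leq Cr_i\leq\delta\eps_i$ on $B(x,r_i/2)$. Finally, $\eps_i\geq\eps_0p^{-9/40}\geq(kr_i^2)^{-3}$. We obtain quadratic polynomials $Q_{x,r}$ with bounded coefficients such that
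\begin{equation}\label{camp}
|u_p-Q_{x,r}|\leq Cr^{5/2}\quad\text{on }B(x,r),\qquad r_*\leq r\leq r_0 .
\end{equation}

At smaller scales, we use that $e^{pu_p}$ is a sum of squares of moduli of holomorphic functions. Let $A$ be the Levi form of $Q_{x,r_*}$, and set
\[
W(\zeta):=p\,(u_p-Q_{x,r_*})(x+p^{-1/2}\zeta),\qquad|\zeta|\leq1 .
\]
By \eqref{camp}, we have $|W|\leq Cp^{-1/8}$. The function $e^{W+A}$ is again of the form $\sum|f_j|^2$. Its polarization $\sum f_j(\zeta)\overline{f_j(\zeta')}$ is bounded by the Cauchy-Schwarz inequality. By the Cauchy estimates, all derivatives of $W$ are thus bounded on $B_{1/2}$. This gives the bounds on $D^mu_p$. Interpolation gives $|D^3W(0)|\leq Cp^{-1/10}$, that is, $|D^3u_p(x)|\leq Cp^{2/5}$.

It follows that for every $r\leq r_0$, the function $u_p$ is within $Cr^{11/5}$ of a quadratic polynomial on $B(x,r)$. For $r\geq r_*$ this is \eqref{camp}. For $p^{-1/2}\leq r\leq r_*$ we use $r_*^{5/2}\leq p^{-11/10}$. For $r\leq p^{-1/2}$ we use Taylor's formula and $p^{2/5}r^3\leq r^{11/5}$. This is Campanato's criterion for a bound in $\cC^{2,1/5}$.
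\end{proof}

\subsection{Higher derivatives}

Let $\cW$ be the convex set of $\cC^2$ functions $U$ on $\C^n$ which are equal to $|z|^2$ outside $B_2$ and satisfy $|D^2(U-|z|^2)|\leq\frac1{10}$. We write $\Phi_k(U)$ and $\gamma_{U,y}$ for the objects attached to $Y=\C^n$ with the weight $kU$. Lemma~\ref{agmon} applies to them with $r$ arbitrarily large.

The weight $|z|^2$ defines a positive line bundle on the torus $\C^n/\sqrt{\pi m}\,\Z[\sqrt{-1}]^n$ for every integer $m\geq1$. When $m$ is large, each $U\in\cW$ defines a metric on it. By Corollary~\ref{local}, the expansion \eqref{expansion} therefore holds for $\Phi_k(U)$ in the uniform norm on $B_1$, uniformly over subsets of $\cW$ which are bounded in $\cC^\infty$.

For a positive Hermitian form $A$, let $\Gamma_k^A$ be the probability measure proportional to $e^{-kA(z)}$, and let $\Gamma^A_{k,y}$ be its translate centered at $y$.

\begin{lem}\label{gauss}
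Let $U\in\cW$, and let $Q$ be a quadratic polynomial with Levi form $A$ and $|D^2(Q-|z|^2)|\leq\frac1{10}$. Assume that $|D^2U(z)-D^2Q|\leq\eps(1+\sqrt k|z-y|)$ for all $z$. Then for every $M$,
\[
\int(1+\sqrt k|z-y|)^M\,\big|\gamma_{U,y}-\Gamma^A_{k,y}\big|\leq C_M\,\eps^{1/2}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{agmon}, we may assume that $\eps$ is small. Rescale so that $k=1$ and $y=0$. After subtracting a pluriharmonic polynomial, we have $U=A+W$ with
\[
|W|\leq\min\big(|z|^2/10,\ \eps(1+|z|)^3\big).
\]
Put $I:=\int e^{-A}$. Then $\|1\|^2=I(1+O(\eps))$. Jensen's inequality, as in the proof of \eqref{S}, gives $\|e_0\|^2\geq I(1-O(\eps))$. Since $1-e_0$ vanishes at $0$, it is orthogonal to $e_0$. Hence $\|1-e_0\|^2=\|1\|^2-\|e_0\|^2=O(\eps)$. We conclude by the Cauchy-Schwarz inequality and Lemma~\ref{agmon}.
\end{proof}

\begin{prop}\label{boot}
Let $\sigma>2$ be a non-integer and set $\beta:=\min(\sigma-2,1)$. If the $u_p$ are locally bounded in $\cC^\sigma$ on $X^\circ$, then they are locally bounded in $\cC^{\sigma'}$ for every $\sigma'<\sigma+\beta/4$.
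\end{prop}

\begin{proof}
By Proposition~\ref{C2}, $u_p\to u_\infty$ locally in $\cC^2$. Near a given point, choose coordinates and a trivialization with $u_\infty=|z|^2+O(|z|^3)$. Cutting off $u_p-|z|^2$ at a small fixed radius, we get $U=U_p\in\cW$ which is equal to $u_p$ on a fixed ball around $0$. The function $U-|z|^2$ is supported in $B_1$, is bounded in $\cC^\sigma$, and is as small as we wish in $\cC^2$.

The last term in \eqref{loceq} is $-\int_0^1\la\bm_{\phi_p},\xi_p\ra\circ\tau_{-t\xi_p/p}\,dt$, which is bounded in $\cC^{\sigma-1}$. By Corollary~\ref{local}, on a smaller fixed ball $B$ we have
\begin{equation}\label{model}
\Phi_k(U)=(\text{a function bounded in }\cC^{\sigma-1})+O(k^{-\infty}).
\end{equation}

\emph{Linearization.} Let $x\in\frac12B$. Let $Q$ and $P_0$ be the Taylor polynomials of $U$ at $x$, of degrees $2$ and $\lfloor\sigma\rfloor$, and let $A$ be the Levi form of $Q$. Take a cut-off function $\vartheta$ supported in $B_2$ and equal to $1$ on $B_1$, and set
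\[
P:=|z|^2+\vartheta(z)\,(Q-|z|^2)+\vartheta\Big(\frac{z-x}\rho\Big)(P_0-Q).
\]
For a small fixed $\rho$, we have $P\in\cW$, and $P-|z|^2$ is bounded in $\cC^\infty$ uniformly in $x$ and $p$. Put $w:=U-P$ and $U_t:=P+tw$. On all of $\C^n$, we have
\[
|D^2w(z)|\leq C|z-x|^{\sigma-2},\qquad|D^2U_t(z)-D^2Q|\leq C|z-x|^\beta .
\]

Differentiating the minimal norm $\|e_y\|^2$ with respect to the weight gives
\[
\frac d{dt}\Phi_k(U_t)(y)=k\int\big(w(z)-w(y)-dw(y)(z-y)\big)\,d\gamma_{U_t,y}(z).
\]
We could insert the linear term because $(z_i-y_i)e_y$ lies in $\cH$, by Lemma~\ref{agmon}, and is orthogonal to $e_y$. Set $d(y):=|y-x|+k^{-1/2}$. The integrand is at most $Ck^{-1}d(y)^{\sigma-2}(1+\sqrt k|z-y|)^\sigma$ in absolute value. Lemma~\ref{gauss} with $\eps=Cd(y)^\beta$ thus gives
\[
\Phi_k(U)(y)-\Phi_k(P)(y)=k\,(\Gamma_k^A*w-w)(y)+O\big(d(y)^{s}\big),\qquad s:=\sigma-2+\beta/2 .
\]

By \eqref{model} and by \eqref{expansion} for $P$, the left hand side is, on $B$, a function bounded in $\cC^{\sigma-1}$ plus $O(k^{-\sigma})$. As $s<\sigma-1$, Taylor's formula gives a polynomial $q$ of degree at most $s$, with bounded coefficients, such that
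\begin{equation}\label{lin}
k\,(\Gamma_k^A*w-w)(y)=q(y)+O\big(d(y)^{s}\big).
\end{equation}
This holds for all $y\in\C^n$, since outside $B$ the left hand side is bounded and $d(y)\geq c$.

\emph{Inversion.} Let $\psi$ be a Schwartz function whose Fourier transform is supported in an annulus, and set $\psi_\lambda:=\lambda^{2n}\psi(\lambda\,\cdot)$ for $\lambda\geq1$. The operator in \eqref{lin} has symbol $k(e^{-a(\zeta)/k}-1)$, where $a$ is a quadratic form comparable to $|\zeta|^2$. On an annulus, the function $(e^{-ta}-1)/\min(t,1)$ is bounded away from zero and has bounded derivatives, uniformly in $t>0$. Therefore
\[
\psi_\lambda*w=\max(\lambda^{-2},k^{-1})\,\tilde\psi_\lambda*\big(k\,(\Gamma_k^A*w-w)\big),
\]
where $\tilde\psi$ stays in a bounded set of Schwartz functions with vanishing moments. The polynomial $q$ does not contribute, and $\psi_\lambda*P=O(\lambda^{-\infty})$. So \eqref{lin} gives
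\[
|\psi_\lambda*U(x)|\leq C\,(\lambda^{-1}+k^{-1/2})^{\sigma+\beta/2}.
\]

For a small fixed $\delta>0$, the right hand side is at most $C\lambda^{-\sigma-\beta/4}$ when $\lambda\leq k^{1/2+\delta}$. When $\lambda\geq k^{1/2+\delta}$, Proposition~\ref{C2} gives $|\psi_\lambda*U|\leq C_mk^{m/2}\lambda^{-m}$ for all $m\geq2$, and this is $O(\lambda^{-\infty})$. Hence
\[
|\psi_\lambda*U|\leq C\lambda^{-\sigma-\beta/4}\quad\text{on }\tfrac12B,\text{ for all }\lambda\geq1 .
\]
The same holds for the derivatives of $\psi$. Summing a Littlewood-Paley decomposition, we find that $U$ is bounded in $\cC^{\sigma'}$ on $\frac14B$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{mainth}.}
By Propositions~\ref{energy} and~\ref{exist}, the metrics $\phi_p$ satisfy \eqref{relbal} with $\xi_p\to\xi_\infty$, and they converge uniformly to $\phi_\infty$. By Proposition~\ref{C2} and repeated use of Proposition~\ref{boot}, they are locally bounded in every $\cC^m$ on $X^\circ$. This proves \eqref{mainfla}.

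Let $\xi_\infty=0$. If $\Aut(X,\Delta)$ is discrete, then $\ft=0$ and $\xi_p=0$. In general, suppose that an anticanonically balanced metric $\phi$ exists at level $p$. Then $H:=\Hilb(\phi)$ is a critical point of $\cL\circ\FS+\frac1{pn_p}\log\det$ on the space of all Hermitian products. Along $t\mapsto H\circ\tau_{t\eta}^*$, this functional is affine with slope $\frac1{pn_p}\sum_j\la\chi_j,\eta\ra$. So $\sum_j\chi_j=0$, which means that $\xi_p=0$.\qed

\section{The optimal rate on Fano manifolds}

In this section $X$ is smooth, $\Delta=0$ and $\xi_\infty=0$. Let
\[
\Theta:=\{\la\bm_{\phi_\infty},\eta\ra\,|\,\eta\in\ft\}.
\]
By Matsushima's theorem \cite{Mat57} and the maximality of $T$, this is the kernel of $\Box+1$ on $T$-invariant real functions.

\medskip
\noindent\textbf{Proof of Theorem~\ref{rateth}.}
By Theorem~\ref{mainth}, $\phi_p\to\phi_\infty$ in $\cC^\infty(X)$. Equation \eqref{baleq} is preserved by $T_\C$. By the inverse function theorem, we can replace $\phi_p$ by $\tau_{\eta_p}^*\phi_p$, with $\eta_p\to0$, so that $\phi_p-\phi_\infty$ is orthogonal to $\Theta$ in $L^2(\mu)$. Let $w_p$ be this difference minus its mean.

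For a smooth positive metric $\phi$, set $\rho_p(\phi):=p\,(\FS(\Hilb(\phi))-\phi)$. This is the logarithm of the density of states. By \eqref{expansion}, modulo constants,
\[
\rho_p(\phi)=\log\frac{\omega_\phi^n}{e^{-\phi}}+\frac{a_1(\phi)}k+\frac{a_2(\phi)}{k^2}+O(k^{-3}).
\]
For $\phi_\infty$, the measure $e^{-\phi_\infty}$ is a multiple of the Riemannian volume. So Lu's formula \cite{Lu00} applies. It gives the first two coefficients of the density of states as
\[
\tfrac12\,{\rm scal}\qquad\text{and}\qquad\tfrac13\,\Box\,{\rm scal}+\tfrac1{24}\big(|R|^2-4|{\rm Ric}|^2+3\,{\rm scal}^2\big).
\]
Thus $\rho_p(\phi_\infty)=|R|^2/(24p^2)+O(p^{-3})$ modulo constants.

On the other hand, \eqref{baleq} says that $\rho_p(\phi_p)=p\,(\tau_{-\xi_p/p}^*\phi_p-\phi_p)$ modulo constants. Set $\delta_m:=|w_p|_{\cC^{m+2,1/2}}+|\xi_p|$, which tends to $0$ for each $m$. We subtract the expansions for $\phi_p$ and $\phi_\infty$. In $\cC^{m,1/2}$ and modulo constants, we get
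\begin{equation}\label{linrate}
(\Box+1)w_p+\la\bm_{\phi_\infty},\xi_p\ra+\frac{|R|^2}{24p^2}=O\big(\delta_m^2+p^{-1}\delta_{m+4}+p^{-3}\big).
\end{equation}
The first two terms have mean zero. The first is orthogonal to $\Theta$, while the second lies in $\Theta$. The Schauder estimates then give $\delta_m\leq C_m(p^{-2}+p^{-1}\delta_{m+4})$ for large $p$.

Applying this inequality twice, we obtain first $\delta_m=O(p^{-1})$ and then $\delta_m=O(p^{-2})$, for all $m$. The right hand side of \eqref{linrate} is therefore $O(p^{-3})$. When $\Aut(X)$ is discrete, $\Box+1$ is invertible, and \eqref{ratefla} follows.

The term of order $p^{-2}$ vanishes only if $|R|^2$ is constant. Every smooth cubic surface is K\"ahler-Einstein \cite{Tia90} and has a finite automorphism group. The volume and the integral of $|R|^2$ are determined by its Chern numbers. So the cubic surfaces with constant $|R|^2$ have uniformly bounded curvature, fixed volume and, by Myers' theorem, bounded diameter. By Cheeger-Gromov compactness, they lie in a compact subset of the moduli space of smooth cubic surfaces. This moduli space is not compact, which gives the last claim.\qed

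\begin{thebibliography}{99}\small

\bibitem{AL87} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987).

\bibitem{BBEGZ19} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019).

\bibitem{BBGZ13} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, \emph{A variational approach to complex Monge-Amp\`ere equations}, Publ. Math. IH\'ES \textbf{117} (2013).

\bibitem{BBW11} R. Berman, S. Boucksom and D. Witt Nystr\"om, \emph{Fekete points and convergence towards equilibrium measures on complex manifolds}, Acta Math. \textbf{207} (2011).

\bibitem{BW14} R. Berman and D. Witt Nystr\"om, \emph{Complex optimal transport and the pluripotential theory of K\"ahler-Ricci solitons}, arXiv:1401.8264.

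\bibitem{BC00} B. Berndtsson and P. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. \textbf{235} (2000).

\bibitem{BE21} S. Boucksom and D. Eriksson, \emph{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. \textbf{378} (2021).

\bibitem{Caf89} L. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. \textbf{130} (1989).

\bibitem{CGZ13} D. Coman, V. Guedj and A. Zeriahi, \emph{Extension of plurisubharmonic functions with growth control}, J. Reine Angew. Math. \textbf{676} (2013).

\bibitem{DLM06} X. Dai, K. Liu and X. Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. \textbf{72} (2006).

\bibitem{DZ26} T. Darvas and K. Zhang, \emph{Demailly-Koll\'ar continuity on klt pairs, and applications to alpha and delta invariants}, arXiv:2608.23505.

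\bibitem{Del98} H. Delin, \emph{Pointwise estimates for the weighted Bergman projection kernel in $\C^n$, using a weighted $L^2$ estimate for the $\dbar$ equation}, Ann. Inst. Fourier \textbf{48} (1998).

\bibitem{Dem82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982).

\bibitem{Don01} S. K. Donaldson, \emph{Scalar curvature and projective embeddings, I}, J. Differential Geom. \textbf{59} (2001).

\bibitem{Don09} S. K. Donaldson, \emph{Some numerical results in complex differential geometry}, Pure Appl. Math. Q. \textbf{5} (2009).

\bibitem{DS14} S. K. Donaldson and S. Sun, \emph{Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. \textbf{213} (2014).

\bibitem{HL23} J. Han and C. Li, \emph{On the Yau-Tian-Donaldson conjecture for generalized K\"ahler-Ricci soliton equations}, Comm. Pure Appl. Math. \textbf{76} (2023).

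\bibitem{Has21} Y. Hashimoto, \emph{Anticanonically balanced metrics and the Hilbert-Mumford criterion for the $\delta_m$-invariant of Fujita-Odaka}, arXiv:2104.12346.

\bibitem{Ioo20} L. Ioos, \emph{Anticanonically balanced metrics on Fano manifolds}, arXiv:2006.05989.

\bibitem{Ioo21} L. Ioos, \emph{Balanced metrics for K\"ahler-Ricci solitons and quantized Futaki invariants}, arXiv:2101.10974.

\bibitem{Kol98} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. \textbf{180} (1998).

\bibitem{LXZ22} Y. Liu, C. Xu and Z. Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

\bibitem{Lu00} Z. Lu, \emph{On the lower order terms of the asymptotic expansion of Tian-Yau-Zelditch}, Amer. J. Math. \textbf{122} (2000).

\bibitem{Mat57} Y. Matsushima, \emph{Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e k\"ahl\'erienne}, Nagoya Math. J. \textbf{11} (1957).

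\bibitem{RTZ20} Y. A. Rubinstein, G. Tian and K. Zhang, \emph{Basis divisors and balanced metrics}, arXiv:2008.08829.

\bibitem{Sav07} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007).

\bibitem{Tak15} R. Takahashi, \emph{Asymptotic stability for K\"ahler-Ricci solitons}, arXiv:1503.05668.

\bibitem{Tak21} R. Takahashi, \emph{Geometric quantization of coupled K\"ahler-Einstein metrics}, arXiv:1904.12812.

\bibitem{Tia90} G. Tian, \emph{On Calabi's conjecture for complex surfaces with positive first Chern class}, Invent. Math. \textbf{101} (1990).

\end{thebibliography}

\end{document}
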